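\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\large\bf A short proof of stabilization in a two-dimensional
chemotaxis--Navier--Stokes system with singular sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\left(\dfrac nc\nabla c\right)+n(r-\mu n),\\[1mm]
c_t+u\cdot\nabla c=\Delta c-nc,\\
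u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0
\end{array}\right.
\]
in a smooth bounded planar domain, Pang, Wang and Yin proved that global classical
solutions are bounded and that $(n,\frac{\nabla c}c,u)\to(\frac{r_+}\mu,0,0)$ uniformly,
provided that $\mu$ exceeds a threshold which vanishes for $r\le0$.
We give a short proof of this theorem. It uses one Lyapunov functional, which contains
no derivatives and decreases from the outset, and one local smoothing estimate.
All $r\in\mathbb R$ are treated together, and the threshold is explicit and independent
of $\phi$. The same two tools give exponential convergence for $r>0$, with no further
condition on $\mu$, and algebraic convergence for $r=0$, where $c$ has the exact
order $t^{-1/\mu}$.
\end{abstract}

\noindent{\bf\em Keywords:} Chemotaxis, Navier--Stokes, singular sensitivity, Lyapunov functional.

\noindent{\bf\em AMS Classification:} 35K55, 35B40, 35Q30, 35Q92, 92C17.

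\section{Introduction}

Bacteria such as \emph{E.~coli} move up the gradient of a nutrient which they consume.
Keller and Segel (\cite{KS}) modelled this motion with a drift proportional to the gradient
of the logarithm of the nutrient concentration. In a liquid, cells and nutrient are also
carried by the flow, which in turn is driven by the weight of the cells (\cite{Tuval}).
Adding logistic kinetics leads to
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\left(\dfrac nc\nabla c\right)+n(r-\mu n),
 &x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c=\Delta c-nc,&x\in\Omega,\ t>0,\\
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
for the cell density $n$, the nutrient concentration $c$, the velocity $u$ and the
pressure $P$. Throughout, $\Omega\subset\mathbb R^2$ is a bounded domain with smooth
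boundary, $\chi>0$, $\mu>0$, $r\in\mathbb R$ and $\phi\in W^{1,\infty}(\Omega)$.

The difficulty in \eqref{sys} is that consumption pushes $c$ toward the singularity of the
sensitivity. Without fluid and kinetics, Winkler constructed global generalized solutions
(\cite{W16}) and showed that they equilibrate if the mass is small (\cite{Wpre}).
For the fluid-free system with logistic source, E.~and J.~Lankeit (\cite{LL}) obtained
global classical solutions when $\chi<1$, and W.~Wang (\cite{Wang}) proved boundedness and
convergence for large $\mu$. Black (\cite{Black}) extended the small-mass theory to Stokes
fluids. The large time behavior of the full system \eqref{sys} was determined by Pang,
Y.~Wang and Yin (\cite{PWY}).

The proof in \cite{PWY} develops the conditional energy method of \cite{Wpre}. It rests on
variants of $\io n\ln n+\frac\chi2\io|\nabla\ln c|^2$, which are dissipated only while
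$\nabla\ln c$ and $\nabla u$ are small in $L^2(\Omega)$. One therefore has to estimate
$\nabla u$, find a time at which the energy is small, and show that it stays small, by
separate arguments for $r>0$ and $r\le0$. This is followed by an estimate for
$\io n^2+\io|\nabla\ln c|^4$, a bootstrap to $L^\infty$ and H\"older bounds, and a
uniform continuity argument. Conditional energies also underlie later work on related
systems (\cite{Liu,Fuest,HPW}), and we know of no other proof of the results of \cite{PWY}.

Our aim is to prove these results without any of those steps. We prescribe
\begin{equation}\label{bc}
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,
\qquad (n,c,u)(\cdot,0)=(n_0,c_0,u_0),
\end{equation}
with the same class of data as in \cite{PWY}:
\begin{equation}\label{data}
\left\{\begin{array}{l}
n_0\in C^0(\overline\Omega),\quad n_0\ge0,\quad n_0\not\equiv0,\\
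c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\overline\Omega,\\
u_0\in D(A^\beta)\quad\text{for all }\beta\in(\frac12,1).
\end{array}\right.
\end{equation}
Here $A=-\cP\Delta$ is the Stokes operator and $\cP$ is the Helmholtz projection.
As usual, the components $n,c,u$ of a global classical solution belong to
$C^0(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty))$, and
$n,c>0$ in $\overline\Omega\times(0,\infty)$ by the strong maximum principle.
Like the theorems of \cite{PWY}, those below concern a given global classical solution.
For its existence when $\chi<1$, \cite{PWY} refers to the method of \cite{LL}.
We do not revisit that question, and we place no restriction on $\chi>0$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\overline f=\frac1{|\Omega|}\io f$
and $r_+=\max\{r,0\}$. Let $S=S(\Omega)$ be a constant in the planar Sobolev--Poincar\'e
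inequality
\begin{equation}\label{SP}
\|f-\overline f\|_2\le S\|\nabla f\|_1\qquad\text{for all }f\in W^{1,1}(\Omega),
\end{equation}
and put $K:=2S|\Omega|^{1/2}$. The main result is \cite[Theorem 1.1]{PWY} with an explicit
threshold.

\begin{theorem}\label{T1}
Assume \eqref{data} and
\begin{equation}\label{mu0}
\mu>\mu_0(\Omega,\chi,r):=2K^2r_++\chi K\sqrt{r_+}.
\end{equation}
Then for every global classical solution of \eqref{sys}, \eqref{bc}, the functions $n,c,u$
are bounded in $\Omega\times(0,\infty)$, and
\[
\Big\|n(\cdot,t)-\frac{r_+}\mu\Big\|_\infty+\Big\|\frac{\nabla c}c(\cdot,t)\Big\|_\infty
+\|u(\cdot,t)\|_\infty\to0\qquad\text{as }t\to\infty.
\]
If $r>0$, then also $\|c(\cdot,t)\|_\infty\to0$.
\end{theorem}

The idea of the proof is as follows. The system is unchanged when $c$ is multiplied by a
positive constant, so we measure $c$ relative to its own mean. With $H(s):=s-1-\ln s\ge0$
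one has
\[
\ddt\io H\Big(\frac c{\overline c}\Big)
=-\io\frac{|\nabla c|^2}{c^2}+\io n\Big(1-\frac c{\overline c}\Big).
\]
The velocity does not appear here. By \eqref{SP}, the last integral is bounded above by a
quadratic form in $\|n-\frac{r_+}\mu\|_2$ and $\|\frac{\nabla c}c\|_2$, however large these
norms are (Lemma \ref{Lkey}). Adding the kinetic energy and the classical Volterra functional
of $n$ (see \cite{BW} for its use in chemotaxis) gives a Lyapunov functional, and shows that
$U=(n-\frac{r_+}\mu,-\frac{\nabla c}c,u)$ is square integrable over
$\Omega\times(1,\infty)$.

Next, $U$ solves a system with quadratic nonlinearities of Navier--Stokes type. Kato's
time-weighted norms (\cite{Kato}; compare \cite{CL} for chemotaxis--fluid systems) therefore
turn smallness of $U$ in $L^2$ into smallness in $L^\infty$ a short time later. Smallness
never has to be propagated over long intervals, because square integrability supplies a
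suitable starting time shortly before every large $t$.

The new ingredient is the use of $\io H(c/\overline c)$ together with Lemma \ref{Lkey}.
Deeper inequalities relating $c/\overline c$ to $\io|\nabla c|^2/c^2$ are due to Heihoff
(\cite{Heihoff}) and were applied in \cite{Fuest}; they are not needed here.

The convergence rates of \cite[Theorems 1.2 and 1.3]{PWY} follow from the same estimates.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $r>0$. Then there are $\alpha,C>0$ such that for all
$x\in\Omega$ and $t\ge1$,
\[
\Big\|n(\cdot,t)-\frac r\mu\Big\|_\infty+\Big\|\frac{\nabla c}c(\cdot,t)\Big\|_\infty
+\|u(\cdot,t)\|_\infty\le Ce^{-\alpha t},\qquad
\frac1C\le e^{rt/\mu}c(x,t)\le C.
\]
\end{theorem}

Compared with \cite{PWY}, no second largeness condition on $\mu$ is required, and the rate
for $\frac{\nabla c}c$ holds in $L^\infty(\Omega)$.

\begin{theorem}\label{T3}
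In the setting of Theorem \ref{T1}, let $r=0$, so that $\mu>0$ is arbitrary. Then there is
$C>0$ such that for all $x\in\Omega$ and $t\ge1$,
\[
\frac1{Ct}\le\|n(\cdot,t)\|_\infty\le\frac Ct,\qquad
\Big\|\frac{\nabla c}c(\cdot,t)\Big\|_\infty+\|u(\cdot,t)\|_\infty\le\frac Ct,\qquad
\frac1C\le t^{1/\mu}c(x,t)\le C.
\]
\end{theorem}

For Theorem \ref{T3} we borrow two devices from \cite[Section 4.2]{PWY} (see also \cite{CW}):
a time-weighted supremum, and Jensen's inequality for $\io\ln n$. No result of \cite{PWY} is
used anywhere. Apart from textbook inequalities and the maximum principle, we quote only the
linear estimates of Lemma \ref{Lsg}.

\section{Preliminaries}

We first record the smoothing properties of the Neumann heat semigroup $e^{t\Delta}$ and of
the Stokes semigroup $e^{-tA}$, which go back to \cite{W10,Giga}.

\begin{lemma}\label{Lsg}
There is $C=C(\Omega)$ such that for $p\in\{6,\infty\}$ and $0<t\le1$,
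\begin{gather*}
\|e^{t\Delta}f\|_p\le Ct^{\frac1p-\frac12}\|f\|_2,\qquad
\|e^{-tA}\cP f\|_p\le Ct^{\frac1p-\frac12}\|f\|_2,\\
\|\nabla e^{t\Delta}f\|_p\le Ct^{\frac1p-\frac12}\|\nabla f\|_2,
\end{gather*}
and
\[
\|Tf\|_p\le Ct^{\frac1p-\frac56}\|f\|_3\quad\text{for each }
T\in\{e^{t\Delta},\ \nabla e^{t\Delta},\ e^{t\Delta}\nabla\cdot\,,\
e^{-tA}\cP,\ e^{-tA}\cP\nabla\cdot\,\}.
\]
Here $f$ is bounded, and scalar, vector or matrix valued as appropriate. Where $f$ is
differentiated it belongs to $C^1(\overline\Omega)$, and under a divergence it satisfies
$f\cdot\nu=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
For $e^{t\Delta}$ see \cite[Lemma 2.1]{CL}. By \cite[Lemmas 2.2 and 2.3]{CL},
\[
\|\nabla^ke^{-tA}\cP f\|_s\le C_{q,s}\,t^{-\frac k2-\frac1q+\frac1s}\|f\|_q
\qquad(k\in\{0,1\},\ 1<q\le s<\infty).
\]
For $k=0$ and $q\le 6$ this extends to $s=\infty$, since
$\|g\|_\infty\le C\|g\|_6^{2/3}\|\nabla g\|_6^{1/3}$ on $W^{1,6}_0(\Omega)$.
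The case $k=1$, $q=s=\frac32$ gives
$\|e^{-tA}\cP\nabla\cdot f\|_3\le Ct^{-1/2}\|f\|_3$ by duality, and it remains to write
$e^{-tA}=e^{-tA/2}e^{-tA/2}$.
\end{proof}

The next inequality is the key to the paper. It involves no smallness assumption.

\begin{lemma}\label{Lkey}
Let $v\in C^1(\overline\Omega)$ be positive with $\overline v=1$, and put
$D:=\|\nabla\ln v\|_2$. Then
\begin{equation}\label{small}
\|v-1\|_2\le KD\qquad\text{if }\ 2SD\le1.
\end{equation}
Whatever the value of $D$, every nonnegative $n\in L^2(\Omega)$ and every number
$\kappa\ge0$ satisfy
\begin{equation}\label{key}
\io n(1-v)\le KD\,\|n-\kappa\|_2+\kappa K^2D^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{SP} and the Cauchy--Schwarz inequality,
\[
\|v-1\|_2\le S\|v\nabla\ln v\|_1\le SD\big(\|v-1\|_2+|\Omega|^{1/2}\big).
\]
If $2SD\le1$, this gives \eqref{small}, and then \eqref{key} follows from
$\io n(1-v)=\io(n-\kappa)(1-v)$. If $2SD>1$, then $|\Omega|^{1/2}<KD$, and \eqref{key} follows
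from
\[
\io n(1-v)\le\io n\le|\Omega|^{1/2}\|n-\kappa\|_2+\kappa|\Omega|.\qedhere
\]
\end{proof}

From now on we fix a global classical solution. With the usual logarithmic substitution
(\cite{W16,LL,PWY}), set
\[
\kappa:=\frac{r_+}\mu,\qquad N:=n-\kappa,\qquad w:=-\ln c,\qquad
v:=\frac c{\overline c},\qquad U:=(N,\nabla w,u).
\]
Then $\nabla\ln v=-\nabla w$, $\partial_\nu w=0$ on $\partial\Omega$, and
\begin{equation}\label{nw}
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n+\chi\nabla\cdot(n\nabla w)+n(r-\mu n),\\
w_t+u\cdot\nabla w=\Delta w-|\nabla w|^2+n.
\end{array}\right.
\end{equation}
Since $u$ is solenoidal and vanishes on $\partial\Omega$, transport terms integrate to zero.
Hence for $t>0$,
\begin{equation}\label{id}
\ddt\io n=\io n(r-\mu n),\qquad \ddt\io c=-\io nc,\qquad
\ddt\io w=-\|\nabla w\|_2^2+\io n,
\end{equation}
and testing the first equation of \eqref{nw} by $\frac1n$ gives
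\begin{equation}\label{ln}
\begin{split}
\ddt\io\ln n&=\io\big(|\nabla\ln n|^2+\chi\nabla\ln n\cdot\nabla w\big)+\io(r-\mu n)\\
&\ge-\frac{\chi^2}4\|\nabla w\|_2^2+\io(r-\mu n).
\end{split}
\end{equation}
Let $\lambda>0$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Testing the fluid
equation by $u$ and using $\io u\cdot\nabla\phi=0$, we get
\begin{equation}\label{fluid}
\ddt\|u\|_2^2=-2\|\nabla u\|_2^2+2\io Nu\cdot\nabla\phi
\le-\lambda\|u\|_2^2+\frac{\|\nabla\phi\|_\infty^2}\lambda\|N\|_2^2 .
\end{equation}
Finally, comparison of $c$ with spatially constant functions yields
\begin{equation}\label{comp}
c\le\|c_0\|_\infty,\qquad
\|w(t)-\kappa t\|_\infty\le\|\ln c_0\|_\infty+\int_0^t\|N(s)\|_\infty\,ds .
\end{equation}
Below, $C$ denotes positive constants which may depend on the parameters and on the solution,
but not on time.

\section{Global boundedness of solutions}

\subsection{A Lyapunov functional}

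Fix $\eta>0$ with $4\eta\|\nabla\phi\|_\infty^2\le\lambda K^2$. For $t>0$ define the
nonnegative quantities
\[
\cE:=\begin{cases}\kappa\io H(n/\kappa)&\text{if }r>0,\\[1mm] \io n&\text{if }r\le0,\end{cases}
\qquad
\cG:=\io H(v)+\eta\|u\|_2^2,\qquad
\cF:=\frac{K^2}\mu\,\cE+\cG .
\]

\begin{lemma}\label{Llyap}
If \eqref{mu0} holds, then there is $\delta>0$ such that
\begin{equation}\label{lyap}
\cF'(t)+\delta\|U(t)\|_2^2\le0\qquad\text{for all }t>0.
\end{equation}
In particular,
\begin{equation}\label{L2}
\int_1^\infty\|U(t)\|_2^2\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For either sign of $r$ we have $\cE'=\ddt\io(n-\kappa\ln n)$ and
$(n-\kappa)(r-\mu n)\le-\mu N^2$. So \eqref{id} and \eqref{ln} give
\begin{equation}\label{E}
\cE'\le\frac{\kappa\chi^2}4\|\nabla w\|_2^2-\mu\|N\|_2^2 .
\end{equation}
Since $\io H(v)=\io w+|\Omega|\ln\overline c$, it follows from \eqref{id}, \eqref{key} and
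Young's inequality that
\[
\ddt\io H(v)=-\|\nabla w\|_2^2+\io n(1-v)
\le-\Big(\frac12-\kappa K^2\Big)\|\nabla w\|_2^2+\frac{K^2}2\|N\|_2^2 .
\]
By \eqref{fluid} and the choice of $\eta$, therefore,
\begin{equation}\label{G}
\cG'\le-\Big(\frac12-\kappa K^2\Big)\|\nabla w\|_2^2-\eta\lambda\|u\|_2^2
+\frac{3K^2}4\|N\|_2^2 .
\end{equation}
Adding $K^2/\mu$ times \eqref{E}, we obtain
\[
\cF'\le-\frac{\mu(\mu-2K^2r_+)-\frac12\chi^2K^2r_+}{2\mu^2}\,\|\nabla w\|_2^2
-\eta\lambda\|u\|_2^2-\frac{K^2}4\|N\|_2^2 .
\]
The first numerator is positive, because $\mu\ge\mu-2K^2r_+>\chi K\sqrt{r_+}$ by \eqref{mu0}.
This proves \eqref{lyap}, and \eqref{L2} follows since $\cF\ge0$.
\end{proof}

\subsection{From $L^2$ to $L^\infty$}

The following lemma holds for every $\mu>0$.

\begin{lemma}\label{Lkato}
There are $L\ge1$, $\tau\in(0,1)$ and $\varepsilon_0>0$ such that whenever $t_0>0$ and
$\|U(t_0)\|_2\le\varepsilon_0$,
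\[
\|U(t_0+t)\|_\infty\le L\,t^{-\frac12}\|U(t_0)\|_2\qquad\text{for all }t\in(0,\tau].
\]
\end{lemma}

\begin{proof}
Translate time so that $t_0$ becomes $0$; then $U$ is continuous on
$\overline\Omega\times[0,\infty)$. We have $n(r-\mu n)=-|r|N-\mu N^2$ for either sign of $r$,
and also $\nabla e^{t\Delta}\kappa=0$ and $\cP\nabla\phi=0$. Duhamel's formula thus reads
\begin{align*}
N(t)&=e^{t\Delta}N(0)+\int_0^te^{(t-s)\Delta}
 \Big[\nabla\cdot\big(\chi(N+\kappa)\nabla w-Nu\big)-|r|N-\mu N^2\Big]ds,\\
\nabla w(t)&=\nabla e^{t\Delta}w(0)+\int_0^t\nabla e^{(t-s)\Delta}
 \Big[N-|\nabla w|^2-u\cdot\nabla w\Big]ds,\\
u(t)&=e^{-tA}u(0)+\int_0^te^{-(t-s)A}\cP\Big[N\nabla\phi-\nabla\cdot(u\otimes u)\Big]ds .
\end{align*}
Each term under an integral is one of the five operators $T$ of Lemma \ref{Lsg}, applied to a
function bounded pointwise by $C(|U|+|U|^2)$. The fields under a divergence have zero normal
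component on $\partial\Omega$. Hence for $p\in\{6,\infty\}$ and $0<t\le1$,
\begin{equation}\label{duh}
\|U(t)\|_p\le Ct^{\frac1p-\frac12}\|U(0)\|_2
+C\int_0^t(t-s)^{\frac1p-\frac56}\big(\|U(s)\|_6+\|U(s)\|_6^2\big)\,ds .
\end{equation}

The function $M(t):=\max_{0\le s\le t}s^{1/3}\|U(s)\|_6$ is continuous and nondecreasing, and
$M(0)=0$. For $0<s\le t$,
\[
\|U(s)\|_6+\|U(s)\|_6^2\le s^{-\frac23}\big(t^{\frac13}+M(t)\big)M(t),
\]
while $\int_0^t(t-s)^{\frac1p-\frac56}s^{-\frac23}ds=C_p\,t^{\frac1p-\frac12}$ with
$C_p<\infty$. Using \eqref{duh} with both values of $p$, we find $L\ge1$, independent of
$t_0$, such that
\begin{equation}\label{M}
M(t)+t^{\frac12}\|U(t)\|_\infty\le L\|U(0)\|_2+L\big(t^{\frac13}+M(t)\big)M(t)
\qquad\text{for }0<t\le1 .
\end{equation}
Take $\tau:=(4L)^{-3}$ and $\varepsilon_0:=(4L)^{-2}$. As long as $t\le\tau$ and
$M(t)\le\frac1{4L}$, the last term in \eqref{M} is at most $\frac12M(t)$, and so
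\[
\tfrac12M(t)+t^{\frac12}\|U(t)\|_\infty\le L\|U(0)\|_2\le\frac1{16L}.
\]
In particular $M(t)\le\frac1{8L}$. By continuity $M$ cannot reach $\frac1{4L}$ on $[0,\tau]$,
so the last display holds throughout $(0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $t\ge2$, let $t_0$ minimize $\|U\|_2$ over $[t-\tau,t-\frac\tau2]$. Then
$\|U(t_0)\|_2^2\le\frac2\tau\int_{t-1}^t\|U\|_2^2$, which by \eqref{L2} is at most
$\varepsilon_0^2$ when $t$ is large. Lemma \ref{Lkato} gives
\begin{equation}\label{sup}
\|U(t)\|_\infty^2\le\frac{4L^2}{\tau^2}\int_{t-1}^t\|U(s)\|_2^2\,ds
\qquad\text{for all large }t .
\end{equation}
Thus $\|U(t)\|_\infty\to0$, again by \eqref{L2}. Since $n$ and $u$ are continuous on
$\overline\Omega\times[0,\infty)$, they are bounded. By \eqref{comp}, $c$ is bounded and
$w(t)/t\to\kappa$ uniformly. If $r>0$, then $\kappa>0$, so $c=e^{-w}\to0$ uniformly.
\end{proof}

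\begin{remark}
The hypothesis on $\mu$ entered only through \eqref{L2}. Although it is not needed elsewhere,
we note that for $r>0$, \eqref{L2} and hence the conclusion of Theorem \ref{T1} also hold
whenever $\mu\ge1+\chi$, regardless of $\Omega$ and $r$. Indeed, $b:=\ln n+\mu w$ satisfies
\[
b_t+u\cdot\nabla b=\Delta b+\chi\Delta w+|\nabla b|^2+(\chi-2\mu)\nabla b\cdot\nabla w
+\mu(\mu-1-\chi)|\nabla w|^2+r .
\]
We test this by $e^{-qb}=n^{-q}c^{\mu q}$, in the spirit of the weighted integrals of
\cite{W11,LL}. For $q:=\frac{2\mu}\chi-1>0$ the mixed terms cancel, and
$\ddt\io e^{-qb}\le-qr\io e^{-qb}$. By Jensen's inequality, $\io b\ge r|\Omega|t-C$ for
$t\ge1$. Since $\frac n\kappa\ge\ln\frac n\kappa$, the function
$\io(\frac n\kappa+\mu w)-r|\Omega|t$ is bounded below. By \eqref{id} its derivative equals
$-\mu\|\nabla w\|_2^2-\frac\mu\kappa\|N\|_2^2$. Together with \eqref{fluid} this gives
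\eqref{L2}.
\end{remark}

\section{Asymptotic profile of solutions}

In this section we assume \eqref{mu0}. The rates come from the fact that $\cG$ is eventually
controlled by the dissipation.

\begin{lemma}\label{Lcomp}
We have $\operatorname{osc}_\Omega w(t)\to0$ as $t\to\infty$, and $\cG(t)\le C\|U(t)\|_2^2$
for all large $t$.
\end{lemma}

\begin{proof}
Since $v(\cdot,t)$ takes the value $1$, Theorem \ref{T1} gives
$\|\ln v\|_\infty\le\operatorname{osc}_\Omega w\le C\|\nabla w\|_\infty\to0$. The derivative
of $(s-1)^2-H(s)$ is $(s-1)(2-\frac1s)$, so that
\begin{equation}\label{H}
H(s)\le(s-1)^2\qquad\text{for }s\ge\tfrac12 .
\end{equation}
For large $t$, \eqref{H} and \eqref{small} yield
$\io H(v)\le\|v-1\|_2^2\le K^2\|\nabla w\|_2^2$.
\end{proof}

\subsection{The case $r>0$}

\begin{proof}[Proof of Theorem \ref{T2}]
For large $t$ we have $n\ge\frac\kappa2$, so $\cE\le\frac1\kappa\|N\|_2^2$ by \eqref{H}, and
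$\cF\le C\|U\|_2^2$ by Lemma \ref{Lcomp}. Then \eqref{lyap} gives $\cF'\le-2\alpha\cF$ with
some $\alpha>0$. By \eqref{sup} and \eqref{lyap},
\[
\|U(t)\|_\infty^2\le C\cF(t-1)\le Ce^{-2\alpha t}\qquad\text{for all large }t.
\]
By continuity, $\|U(t)\|_\infty\le Ce^{-\alpha t}$ for all $t\ge1$. In particular
$\int_0^\infty\|N\|_\infty<\infty$, so $w-\kappa t$ is bounded by \eqref{comp}. This is the
assertion on $c$.
\end{proof}

\subsection{The case $r=0$}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $\kappa=0$ and $N=n$. By \eqref{id} we have $\overline n\,'\le-\mu\overline n^2$ and
$\overline w\,'\le\overline n$, whence
\begin{equation}\label{mass}
\overline n(t)\le\frac1{\mu t},\qquad \mu\overline w(t)\le\ln t+C\qquad\text{for }t\ge1 .
\end{equation}
Fix $t_1\ge2$ such that \eqref{sup} and the estimate of Lemma \ref{Lcomp} hold for
$t\ge t_1$. For $t_2>t_1+1$ put
\[
m:=1+\max_{t_1\le t\le t_2}t\,\|U(t)\|_\infty .
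\]
The constants below do not depend on $t_2$. By \eqref{G} and \eqref{mass},
\begin{equation}\label{G0}
\cG'+\delta\|U\|_2^2\le K^2\|n\|_2^2\le K^2|\Omega|\,\overline n\,\|n\|_\infty
\le\frac{Cm}{t^2}\qquad\text{on }[t_1,t_2],
\end{equation}
where $\delta=\min\{\frac12,\eta\lambda,\frac{K^2}4\}$. By Lemma \ref{Lcomp},
$\delta\|U\|_2^2\ge a\cG$ there with some $a>0$. Hence
\[
\cG(t)\le e^{-a(t-t_1)}\cG(t_1)+Cm\int_{t_1}^te^{-a(t-s)}s^{-2}\,ds\le\frac{Cm}{t^2}
\qquad\text{on }[t_1,t_2].
\]
Integrating \eqref{G0} over $(t-1,t)$ and using \eqref{sup}, we get
$t^2\|U(t)\|_\infty^2\le Cm$ on $[t_1+1,t_2]$. Therefore $m\le C+C\sqrt m$, so $m$ is bounded
independently of $t_2$. This proves $\|U(t)\|_\infty\le C/t$ for $t\ge1$.

For the remaining bounds, \eqref{id} and \eqref{ln} give
\[
\ddt\io(\ln n+\mu w)\ge-\Big(\frac{\chi^2}4+\mu\Big)\|\nabla w\|_2^2 ,
\]
and the right-hand side is integrable over $(1,\infty)$ by \eqref{L2}. By Jensen's inequality,
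\[
\ln(t\,\overline n)+(\mu\overline w-\ln t)\ge\overline{\ln n}+\mu\overline w\ge-C
\qquad\text{for }t\ge1.
\]
Both summands on the left are bounded above by \eqref{mass}, so both are bounded. The first
gives $\|n(t)\|_\infty\ge\overline n(t)\ge\frac1{Ct}$. Since $\operatorname{osc}_\Omega w$ is
bounded by Lemma \ref{Lcomp}, the second gives $|w(x,t)-\frac1\mu\ln t|\le C$, which is the
assertion on $c$.
\end{proof}

\end{document}
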